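\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\Exh}{Exh}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\covM}{\mathtt{cov}(\mathcal M)}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Zu}{\mathcal Z_{\mathrm u}}
\newcommand{\Sfin}{S_{\mathrm{fin}}}
\newcommand{\Ufin}{U_{\mathrm{fin}}}
\newcommand{\IG}{\I\text{-}\Gamma}
\newcommand{\JG}{\J\text{-}\Gamma}

\title[The Scheepers Conjecture for ideals]{The Scheepers Conjecture for ideals and for clopen covers}
\author{Claude}
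\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what the convergence of continuous functions on a space implies about its open $\gamma$-covers.

Peng disproved the Scheepers Conjecture under CH by constructing a wQN set of reals which is not $S_1(\Gamma,\Gamma)$. We show that under CH there is a wQN set of reals which fails even $S_1(\Gamma,\mathcal O)$, the weakest $S_1$ property in the Scheepers Diagram. This single set refutes the ideal version of the conjecture for every ideal on $\omega$.

Under $\mathtt{cov}(\mathcal M)=\mathfrak c$ we construct a set of reals which satisfies $S_1(\Gamma,\Omega)$ for clopen covers but fails $S_{\mathrm{fin}}(\Gamma,\Omega)$. Thus, under CH, exactly four properties in the Scheepers Diagram differ from their clopen versions, and we find all consequences of these clopen versions in the diagram.

In the positive direction, we prove in ZFC that the conjecture becomes true when the given sequences and covers are taken with respect to a sufficiently large analytic P-ideal. Finally, under $\mathfrak h=\mathfrak c$ we show that $\mathcal I$wQN-spaces differ from wQN-spaces if and only if $\mathcal I$ is tall.
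\end{abstract}

\maketitle

\section{Preliminaries}

This section fixes notation and recalls earlier work. Section 2 contains the main result: under CH there is a wQN set of reals which is not $S_1(\Gamma,\OO)$ (Theorem \ref{main}). It follows that the ideal Scheepers Conjecture fails for all ideals at once. In Section 3 we build a second example and complete the comparison of clopen and open covers in the Scheepers Diagram (Corollary \ref{diagram}). Section 4 gives a form of the conjecture which is provable in ZFC (Theorem \ref{positive}). In Section 5 we determine, under $\hh=\cc$, the ideals for which $\I$wQN-spaces and wQN-spaces coincide (Theorem \ref{tall}).

``Almost all'' means ``all but finitely many''. A \emph{set of reals} is a space homeomorphic to a subspace of the Cantor set.

\subsection{Ideals and submeasures}

All ideals live on countably infinite sets, are proper, and contain the finite sets. The ideal of finite subsets of $\omega$ is denoted by $\Fin$. An ideal is \emph{tall} if each infinite set has an infinite subset in the ideal. We write $\I\leq_K\J$ if there is a map $\rho$ such that $\rho^{-1}[A]\in\J$ for all $A\in\I$. If $\J$ is meager (for instance, Borel), then $\omega$ can be split into finite intervals so that no member of $\J$ contains infinitely many of them \cite{Talagrand}.

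A \emph{submeasure} is a monotone and subadditive set function with values in $[0,\infty]$ which vanishes at $\emptyset$. A submeasure $\phi$ on $\omega$ is \emph{lower semicontinuous} if $\phi(A)=\lim_n\phi(A\cap n)$ for all $A$. By a theorem of Solecki \cite{Solecki}, the analytic P-ideals are exactly the ideals of the form
$$\Exh(\phi)=\{A\subseteq\omega:\ \lim_n\phi(A\setminus n)=0\}$$
with $\phi$ lower semicontinuous.

\subsection{Ideal convergence and wQN-spaces}

A sequence of reals $(t_n)$ is \emph{$\I$-convergent} to $0$ if $\{n:|t_n|\geq\eps\}\in\I$ for each $\eps>0$. A sequence $(f_n)$ of real functions on $X$ converges to $0$ \emph{$\I$-quasi-normally} if there is a sequence $(\eps_n)$ of positive reals, $\I$-convergent to $0$, such that $\{n:|f_n(x)|\geq\eps_n\}\in\I$ for each $x\in X$. A space is an \emph{$\I$wQN-space} if each sequence of continuous functions on it which converges pointwise to $0$ has a subsequence converging to $0$ $\I$-quasi-normally. For $\I=\Fin$ we omit the prefix. These notions come from \cite{BRR} and \cite{DC}. Every wQN-space is an $\I$wQN-space.

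Following \cite{BDS} and \cite{SS}, we say that $C_p(X)$ is $S_1(\IG_0,\JG_0)$ if the following holds. Whenever $f_{n,m}$ are continuous real functions on $X$ and $(f_{n,m})_m$ is pointwise $\I$-convergent to $0$ for each $n$, there is $g\in\omega^\omega$ such that $(f_{n,g(n)})_n$ is pointwise $\J$-convergent to $0$. Again the prefix $\Fin$ is omitted. It is well known that $X$ is a wQN-space if and only if $C_p(X)$ is $S_1(\Gamma_0,\Gamma_0)$. We recall the proof of the implication that we need.

\begin{lem}\label{ssp}
If $X$ is a wQN-space, then $C_p(X)$ is $S_1(\Gamma_0,\Gamma_0)$.
\end{lem}

\begin{proof}
Given $(f_{n,m})$, the continuous functions $h_m=\sum_n\min\{2^{-n},|f_{n,m}|\}$ converge pointwise to $0$. Let $(h_{m_l})$ converge quasi-normally, as witnessed by $(\eps_l)$. For each $n$ take $l\geq n$ with $\eps_l<2^{-n}$ and put $g(n)=m_l$. Then each $x$ satisfies $|f_{n,g(n)}(x)|<2^{-n}$ for almost all $n$.
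\end{proof}

\subsection{Covers and the Scheepers Conjecture}

An \emph{$\I$-$\gamma$-cover} of $X$ is a sequence $(U_n)$ of proper subsets of $X$ such that $\{n:x\notin U_n\}\in\I$ for each $x\in X$. For $\I=\Fin$ we call it a \emph{$\gamma$-cover}. An \emph{$\omega$-cover} is a family of proper subsets of $X$ such that each finite subset of $X$ lies in one of them. The classes of open covers, open $\omega$-covers, open $\gamma$-covers and open $\I$-$\gamma$-covers are denoted by $\OO$, $\Omega$, $\Gamma$ and $\IG$.

A space is $S_1(\mathcal A,\mathcal B)$ if from any sequence of covers in $\mathcal A$ we can select one member of each and obtain a cover in $\mathcal B$. In $\Sfin(\mathcal A,\mathcal B)$ we select finitely many members of each cover. In $\Ufin(\OO,\mathcal B)$ the given covers have no finite subcovers, and the unions of the selected finite families have to form a cover in $\mathcal B$. The \emph{clopen version} of any of these properties is obtained by allowing only covers by clopen sets.

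The \emph{Scheepers Diagram} \cite{JMSS} consists of eleven properties of sets of reals. Six of them,
$$S_1(\Omega,\Gamma),\quad S_1(\Omega,\Omega),\quad S_1(\OO,\OO),\quad S_1(\Gamma,\Gamma),\quad S_1(\Gamma,\Omega),\quad S_1(\Gamma,\OO),$$
imply $S_1(\Gamma,\OO)$. The others are $\Sfin(\Omega,\Omega)$ and the four properties in the chain
\begin{equation}\label{chain}
\Ufin(\OO,\Gamma)\Longrightarrow\Sfin(\Gamma,\Omega)\Longrightarrow\Ufin(\OO,\Omega)\Longrightarrow\Ufin(\OO,\OO).
\end{equation}
The ends of this chain are the Hurewicz and Menger properties. Its first implication is due to Peng \cite{Peng}.

\begin{thm}[Just, Miller, Scheepers and Szeptycki, \cite{JMSS}]\label{jmss}
Assume CH. For sets of reals, $S_1(\Gamma,\Gamma)$ does not imply $\Sfin(\Omega,\Omega)$, and $S_1(\OO,\OO)$ does not imply $\Ufin(\OO,\Omega)$.
\end{thm}

Scheepers \cite{Scheepers} proved that $S_1(\Gamma,\Gamma)$ implies wQN. The \emph{Scheepers Conjecture} is the converse for perfectly normal spaces. By results of Bukovsk\'y and Hale\v{s} \cite{BH} and of M.~Sakai \cite{MSakai}, a set of reals is a wQN-space exactly when it has the clopen version of $S_1(\Gamma,\Gamma)$. It follows from the work of Dow \cite{Dow} that the conjecture holds in the Laver model. The following theorem is the closest predecessor of our examples.

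\begin{thm}[Peng, \cite{Peng}]\label{peng}
Assume CH.
\begin{itemize}
\item[(a)] There is a wQN set of reals which is not $S_1(\Gamma,\Gamma)$.
\item[(b)] There is a set of reals which is $\Ufin(\OO,\Omega)$ but not $\Sfin(\Gamma,\Omega)$.
\end{itemize}
\end{thm}

Theorems \ref{main} and \ref{second} strengthen parts (a) and (b), respectively. Their proofs do not rely on Theorem \ref{peng}.

The \emph{ideal Scheepers Conjecture} for $\I$ says that a perfectly normal space is an $\I$wQN-space if and only if it is $S_1(\Gamma,\IG)$. \v{S}upina \cite[Corollary 1.7]{Supina} refuted it for the ideals which are not weak P-ideals. For these ideals every space is an $\I$wQN-space. Kwela \cite{Kwela} showed that it consistently fails for a specially constructed weak P-ideal, and that for this ideal $\I$wQN-spaces differ from wQN-spaces. The latter was a partial answer to \cite[Problem 3.7]{BDS}.

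\subsection{Some cardinal invariants}

We use the following standard facts (see \cite{Blass}). A nonmeager Borel subset of a Polish space is not covered by fewer than $\covM$ meager sets. Given fewer than $\dd$ members of $\omega^\omega$, there is a function which exceeds each of them infinitely often. A family $\mathcal D\subseteq[\omega]^\omega$ is \emph{open dense} if it is closed under infinite almost subsets and each infinite set has a subset in $\mathcal D$. The intersection of fewer than $\hh$ open dense families is open dense. We have $\covM\leq\dd$ and $\hh\leq\bb$, and Martin's Axiom implies $\covM=\hh=\cc$. Finally, on a set of cardinality less than $\bb$ pointwise convergence implies quasi-normal convergence \cite[Corollary 3.2]{BRR}.

\subsection{A copy of the Cantor set}\label{cantor}

For $\sigma\subseteq\omega\times\omega$ we write
$$\sigma_{(n)}=\{m:(n,m)\in\sigma\}\qquad\text{and}\qquad\sigma|i=\sigma\cap(i\times i).$$
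The examples in Sections 2 and 3 will be subspaces of
$$Z=\prod_{i\in\omega}\mathcal P(i\times i).$$
An \emph{$N$-cylinder} is a subset of $Z$ obtained by fixing the coordinates $i\leq N$. Put
$$E(\sigma)=\{x\in Z:\ \sigma|i\subseteq x(i)\text{ for all }i\}\qquad\text{and}\qquad F_{n,m}=E(\{(n,m)\}).$$
These sets are closed and nonempty, and $E(\sigma)=\bigcap_{(n,m)\in\sigma}F_{n,m}$. Moreover,
\begin{equation}\label{cyl}
\text{if }\sigma|N=\tau|N,\text{ then }E(\sigma)\text{ and }E(\tau)\text{ meet the same }N\text{-cylinders.}
\end{equation}
Indeed, a point of $E(\sigma)$ becomes a point of $E(\tau)$ when its coordinates $i>N$ are replaced by $\tau|i$.

Countably many continuous real functions on a subspace $X$ of a Cantor set extend continuously to a common $G_\delta$ set containing $X$ \cite[Theorem 3.8]{Kechris}. There are only $\cc$ pairs consisting of a $G_\delta$ set and a sequence of continuous functions on it. Hence we can list all relevant sequences before $X$ is constructed.

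\section{A wQN-space which is not $S_1(\Gamma,\OO)$}

We identify $g\in\omega^\omega$ with its graph. Our space will meet $E(g)$ for every $g$, so the complements of the sets $F_{n,g(n)}$ will never cover it. To make the space wQN we repeatedly confine all its future points to a smaller $\sigma$-compact set. The next definition describes compact sets which can be shrunk in this way and still meet every $E(g)$.

A \emph{width} is a function $k\colon\omega\to\omega\setminus\{0\}$ tending to infinity. For a width $k$ put
$$\Sigma_k=\{\sigma\subseteq\omega\times\omega:\ |\sigma_{(n)}|\leq k(n)\text{ for all }n\}.$$
This is a compact subset of $\mathcal P(\omega\times\omega)$. It is closed under subsets and contains every $g\in\omega^\omega$.

\begin{df}
A \emph{system} $p$ consists of a width $k_p$ and nonempty closed sets $p(\sigma)\subseteq Z$, for $\sigma\in\Sigma_{k_p}$, such that:
\begin{itemize}
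\item[(S1)] $p(\sigma)\subseteq E(\sigma)$;
\item[(S2)] if $\sigma\subseteq\tau$, then $p(\tau)\subseteq p(\sigma)$;
\item[(S3)] for each clopen $O\subseteq Z$ the set $\{\sigma\in\Sigma_{k_p}:p(\sigma)\cap O\neq\emptyset\}$ is clopen in $\Sigma_{k_p}$.
\end{itemize}
We put $[p]=p(\emptyset)$. For systems $p,q$ and $N\in\omega$ we write $q\leq_N p$ if:
\begin{itemize}
\item $k_q(n)\leq k_p(n)$ and $\min\{k_q(n),N\}=\min\{k_p(n),N\}$ for all $n$;
\item for each $\sigma\in\Sigma_{k_q}$ we have $q(\sigma)\subseteq p(\sigma)$, and these two sets meet the same $N$-cylinders.
\end{itemize}
\end{df}

Each relation $\leq_N$ is reflexive and transitive. Also, $q\leq_{N+1}p$ implies $q\leq_Np$, which in turn implies $[q]\subseteq[p]$.

Our initial system $p_*$ has width $k_*(n)=n+1$ and is given by
$$p_*(\sigma)=\{x\in E(\sigma):\ x(i)\in\Sigma_{k_*}\text{ for all }i\}.$$
This set contains the point $(\sigma|i)_{i\in\omega}$. The argument for \eqref{cyl} shows that the $N$-cylinders which it meets depend only on $\sigma|N$, so (S3) holds. Observe that
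\begin{equation}\label{mult}
|\{m:\ x\in F_{n,m}\}|\leq n+1\qquad\text{for all }x\in[p_*]\text{ and }n\in\omega.
\end{equation}
Otherwise the $n$th section of $x(i)$ would have at least $n+2$ elements for large $i$.

\begin{lem}\label{fusion}
If $p_{l+1}\leq_{N+l}p_l$ for all $l\in\omega$, then there is a system $q$ with $q\leq_{N+l}p_l$ for all $l$.
\end{lem}

\begin{proof}
Let $k(n)=\min_l k_{p_l}(n)$. Then $\min\{k(n),N+l\}=\min\{k_{p_l}(n),N+l\}$ for all $n$ and $l$. So for each $l$ we have $k(n)\geq N+l$ for almost all $n$, and $k$ is a width.

Put $k_q=k$ and $q(\sigma)=\bigcap_l p_l(\sigma)$ for $\sigma\in\Sigma_k$. If $p_l(\sigma)$ meets an $(N+l)$-cylinder, then so does $p_{l'}(\sigma)$ for each $l'\geq l$, and by compactness so does $q(\sigma)$. In particular $q(\sigma)\neq\emptyset$. Each clopen set is a union of $(N+l)$-cylinders for some $l$, so $q$ inherits (S3) from the systems $p_l$. Conditions (S1) and (S2) are clear.
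\end{proof}

The next lemma is the key step. It is here that continuous functions behave differently from open covers.

\begin{lem}\label{key}
Let $p$ be a system, $N\in\omega$ and $\eps>0$. Let $(f_j)$ be a sequence of continuous functions on $[p]$ converging pointwise to $0$. Then for almost all $j$ there is a system $q\leq_Np$ such that $|f_j|<\eps$ on $[q]$.
\end{lem}

\begin{proof}
For each $j$ choose a clopen $C_j\subseteq Z$ which contains the compact set $\{x\in[p]:|f_j(x)|\leq\eps/2\}$ and misses the compact set $\{x\in[p]:|f_j(x)|\geq\eps\}$. Each point of $[p]$ lies in almost all $C_j$.

Write $k=k_p$ and fix $n_0$ such that $k(n)\geq2N+2$ for all $n\geq n_0$. Define a width $k'$ by
$$k'(n)=\begin{cases}k(n)&\text{if }n<n_0,\\ \lfloor k(n)/2\rfloor&\text{if }n\geq n_0.\end{cases}$$
Then $\min\{k'(n),N\}=\min\{k(n),N\}$ for all $n$. We claim that almost all $j$ have the following property:
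\begin{itemize}
\item[$(*)$] if $\sigma\in\Sigma_{k'}$ and $O$ is an $N$-cylinder meeting $p(\sigma)$, then $p(\sigma)\cap O\cap C_j\neq\emptyset$.
\end{itemize}

Suppose otherwise. There are finitely many $N$-cylinders and $\Sigma_{k'}$ is compact. So we can find an infinite $A\subseteq\omega$, one $N$-cylinder $O$, and a sequence $(\sigma_j)_{j\in A}$ in $\Sigma_{k'}$ converging to some $\sigma\in\Sigma_{k'}$, such that
\begin{equation}\label{bad}
p(\sigma_j)\cap O\neq\emptyset\quad\text{and}\quad p(\sigma_j)\cap O\cap C_j=\emptyset\qquad\text{for all }j\in A.
\end{equation}
By (S3), the compact set $p(\sigma)\cap O$ is nonempty. It is covered by the closed sets $\bigcap_{j\geq l}C_j$, for $l\in\omega$. By the Baire category theorem there are $l\in\omega$ and a clopen $O'\subseteq O$ with
\begin{equation}\label{baire}
\emptyset\neq p(\sigma)\cap O'\subseteq C_j\qquad\text{for all }j\geq l.
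\end{equation}

Put $\tau_j=\sigma\cup\sigma_j$. The set $\sigma\cap(n_0\times\omega)$ is finite, so it is contained in $\sigma_j$ for almost all $j\in A$. For such $j$ we have $(\tau_j)_{(n)}=(\sigma_j)_{(n)}$ when $n<n_0$, and $|(\tau_j)_{(n)}|\leq2k'(n)\leq k(n)$ when $n\geq n_0$. Thus $\tau_j\in\Sigma_k$ for almost all $j\in A$.

The sets $\tau_j$ converge to $\sigma$, and $p(\sigma)$ meets $O'$. By (S3) there are $j\in A$ with $j\geq l$ and a point $x\in p(\tau_j)\cap O'$. By (S2), $x$ belongs to both $p(\sigma)$ and $p(\sigma_j)$. Now \eqref{baire} gives $x\in C_j$, while \eqref{bad} gives $x\notin C_j$. This contradiction proves the claim.

For $j$ satisfying $(*)$ put $k_q=k'$ and $q(\sigma)=p(\sigma)\cap C_j$ for $\sigma\in\Sigma_{k'}$. These sets are nonempty by $(*)$, and they satisfy (S1) and (S2). Condition (S3) for $q$ and a clopen set $O$ follows from (S3) for $p$ and $O\cap C_j$. Finally, $q\leq_Np$ by $(*)$, and $|f_j|<\eps$ on $[q]=[p]\cap C_j$.
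\end{proof}

To pass through limit stages we work with countable families of systems. This device follows Todor\v{c}evi\'c's Aronszajn trees of perfect sets (see \cite{GM}).

\begin{df}
A \emph{level} is a nonempty countable family $T$ of systems. We put $[T]=\bigcup_{p\in T}[p]$. For levels $T$ and $T'$ we write $T'\preceq T$ if $[T']\subseteq[T]$ and for all $p\in T$ and $N\in\omega$ there is $q\in T'$ with $q\leq_Np$.
\end{df}

The relation $\preceq$ is reflexive and transitive.

\begin{lem}\label{limit}
If $T_{i+1}\preceq T_i$ for all $i\in\omega$, then there is a level $T$ with $T\preceq T_i$ for all $i$.
\end{lem}

\begin{proof}
Given $i,N\in\omega$ and $p\in T_i$, put $p_0=p$ and choose $p_{l+1}\in T_{i+l+1}$ with $p_{l+1}\leq_{N+l}p_l$. Lemma \ref{fusion} gives $q\leq_Np$ with $[q]\subseteq[p_l]\subseteq[T_{i+l}]$ for all $l$. Hence $[q]\subseteq\bigcap_j[T_j]$. Let $T$ consist of one such $q$ for each triple $(i,N,p)$.
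\end{proof}

\begin{lem}\label{successor}
Let $T$ be a level and let $Y\subseteq Z$ be countable. Let $(f_j)$ be a sequence of continuous functions on $Y\cup[T]$ converging pointwise to $0$. Then there is a level $T'\preceq T$ such that some subsequence of $(f_j)$ converges quasi-normally to $0$ on $Y\cup[T']$.
\end{lem}

\begin{proof}
Enumerate $T\times\omega$ as $\{(p^i,N_i):i\in\omega\}$, and write $Y$ as an increasing union of finite sets $Y_l$. We construct $j_0<j_1<\dots$ and systems $p^i_l$ for $i\leq l$, starting from $p^i_i=p^i$.

At step $l$ apply Lemma \ref{key} to each of the finitely many systems $p^0_l,\dots,p^l_l$. This gives $j_l$, larger than the indices chosen earlier, and systems $p^i_{l+1}\leq_{N_i+l}p^i_l$ for $i\leq l$, such that
$$|f_{j_l}|<2^{-l}\quad\text{on}\quad Y_l\cup\bigcup_{i\leq l}[p^i_{l+1}].$$

By Lemma \ref{fusion}, for each $i$ there is a system $q^i$ with $q^i\leq_{N_i+l}p^i_l$ for all $l\geq i$. Then $q^i\leq_{N_i}p^i$, so the level $T'=\{q^i:i\in\omega\}$ satisfies $T'\preceq T$. If $x\in Y_i\cup[q^i]$, then $|f_{j_l}(x)|<2^{-l}$ for all $l\geq i$.
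\end{proof}

\begin{thm}\label{main}
Assume CH. There is a set of reals which is a wQN-space but is not $S_1(\Gamma,\OO)$.
\end{thm}

\begin{proof}
Let $\omega^\omega=\{g_\alpha:\alpha<\omega_1\}$. Let $(G_\alpha,(f^\alpha_j)_j)$, for $\alpha<\omega_1$, list all pairs consisting of a $G_\delta$ subset of $Z$ and a sequence of continuous real functions on it. Put
$$D_\alpha=\{x\in G_\alpha:\ \lim_jf^\alpha_j(x)=0\}.$$

We construct increasing countable sets $X_\alpha\subseteq Z$ and levels $T_\alpha$ such that $T_\alpha\preceq T_\beta$ whenever $\beta<\alpha$. Start with $X_0=\emptyset$ and $T_0=\{p_*\}$. At a limit stage $\alpha$ put $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$, and obtain $T_\alpha$ by applying Lemma \ref{limit} along a sequence cofinal in $\alpha$. To pass from $\alpha$ to $\alpha+1$ we distinguish two cases.

{\bf Case 1: $X_\alpha\cup[T_\alpha]\not\subseteq D_\alpha$.} Put $T_{\alpha+1}=T_\alpha$ and pick $y_\alpha\in(X_\alpha\cup[T_\alpha])\setminus D_\alpha$.

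{\bf Case 2: $X_\alpha\cup[T_\alpha]\subseteq D_\alpha$.} By Lemma \ref{successor}, choose $T_{\alpha+1}\preceq T_\alpha$ such that a subsequence of $(f^\alpha_j)$ converges quasi-normally to $0$ on $X_\alpha\cup[T_{\alpha+1}]$. Pick any $y_\alpha\in[T_{\alpha+1}]$.

In both cases take any $p\in T_{\alpha+1}$. Since $g_\alpha\in\Sigma_{k_p}$, we can pick $x_\alpha\in p(g_\alpha)$. Put $X_{\alpha+1}=X_\alpha\cup\{x_\alpha,y_\alpha\}$.

Let $X=\bigcup_{\alpha<\omega_1}X_\alpha$. For each $\beta$ we have $X_{\beta+1}\setminus X_\beta\subseteq[T_{\beta+1}]$, and the sets $[T_\beta]$ decrease. Hence $X\subseteq[p_*]$ and
\begin{equation}\label{confined}
X\subseteq X_\alpha\cup[T_{\alpha+1}]\qquad\text{for all }\alpha<\omega_1.
\end{equation}

{\bf $X$ is a wQN-space.} Let $(f_j)$ be a sequence of continuous functions on $X$ converging pointwise to $0$. There is $\alpha$ such that $X\subseteq G_\alpha$ and $f^\alpha_j$ extends $f_j$ for all $j$. Then $y_\alpha\in X\subseteq D_\alpha$, so Case 2 occurred at stage $\alpha$. By \eqref{confined}, the subsequence chosen at that stage converges quasi-normally to $0$ on $X$.

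{\bf $X$ is not $S_1(\Gamma,\OO)$.} Consider the open sets $U_{n,m}=X\setminus F_{n,m}$. By (S1) we have $x_\alpha\in E(g_\alpha)$, that is,
$$x_\alpha\notin\bigcup_{n\in\omega}U_{n,g_\alpha(n)}\qquad\text{for all }\alpha<\omega_1.$$
In particular each $U_{n,m}$ is a proper subset of $X$. By \eqref{mult}, $(U_{n,m})_m$ is a $\gamma$-cover of $X$ for each $n$. The displayed formula shows that no selection of one member from each of these covers is a cover of $X$.
\end{proof}

\begin{cor}\label{allideals}
Assume CH. There is a set of reals $X$ such that for every ideal $\I$ on $\omega$:
\begin{itemize}
\item[(a)] $X$ is an $\I$wQN-space and $C_p(X)$ is $S_1(\Gamma_0,\IG_0)$;
\item[(b)] $X$ is not $S_1(\Gamma,\IG)$.
\end{itemize}
In particular, the ideal Scheepers Conjecture fails for every ideal.
\end{cor}

\begin{proof}
Take $X$ from Theorem \ref{main}. Item (a) follows from $\Fin\subseteq\I$ and Lemma \ref{ssp}. Item (b) holds because every $\I$-$\gamma$-cover is a cover.
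\end{proof}

\begin{rem}
Neither Theorem \ref{main} nor Corollary \ref{allideals} is provable in ZFC, since the Scheepers Conjecture holds in the Laver model. We do not know whether Martin's Axiom can replace CH in these results.
\end{rem}

\section{Relation between clopen and open covers}

Theorem \ref{main} separates $S_1(\Gamma,\Gamma)$, $S_1(\Gamma,\Omega)$ and $S_1(\Gamma,\OO)$ from their clopen versions. No wQN set of reals can do this for $\Sfin(\Gamma,\Omega)$, because such a set is Hurewicz and \eqref{chain} applies. We therefore need a second example. Its points will be added in pairs, and each pair will defeat one choice of finite subfamilies.

Call $R\subseteq\omega\times\omega$ \emph{thin} if all its sections $R_{(n)}$ are finite. For a thin $R$ consider the nonempty compact metrizable space
$$P_R=\{(a,x,y)\in\mathcal P(R)\times Z\times Z:\ x\in E(a),\ y\in E(R\setminus a)\}.$$

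\begin{df}
A \emph{stem} is a tuple $s=(N,a_0,b_0,O_1,O_2)$, where $a_0,b_0$ are disjoint subsets of $N\times N$, and $O_1,O_2$ are $N$-cylinders meeting $E(a_0)$ and $E(b_0)$, respectively. It \emph{fits} a thin set $R$ if $R|N=a_0\cup b_0$. In that case we put
$$P_R(s)=\{(a,x,y)\in P_R:\ a|N=a_0,\ x\in O_1,\ y\in O_2\}.$$
A set $C\subseteq Z$ \emph{serves} $s$ if for every thin $R$ which $s$ fits there is a nonempty open $Q\subseteq P_R(s)$ such that $x,y\in C$ for all $(a,x,y)\in Q$.
\end{df}

There are countably many stems. For each thin $R$, the sets $P_R(s)$ with $s$ fitting $R$ form a base of $P_R$.

\begin{lem}\label{serve}
Let $(f_j)$ be a sequence of continuous functions on a $G_\delta$ set $G\subseteq Z$. Suppose that $D=\{x\in G:\lim_jf_j(x)=0\}$ is comeager in $E(r)$ for each finite $r\subseteq\omega\times\omega$. Then for each stem $s$ and each $\eps>0$ the set
$$C_j=(Z\setminus G)\cup\{x\in G:\ |f_j(x)|<\eps\}$$
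serves $s$ for almost all $j$.
\end{lem}

\begin{proof}
Let $s=(N,a_0,b_0,O_1,O_2)$. The set $G\cap E(a_0)\cap O_1$ is a dense $G_\delta$ subset of $E(a_0)\cap O_1$. A comeager part of it is covered by the relatively closed sets
$$\{x:\ |f_j(x)|\leq\eps/2\text{ for all }j\geq l\},\qquad l\in\omega.$$
By the Baire category theorem there are $l\in\omega$, $M\geq N$ and an $M$-cylinder $O\subseteq O_1$ such that
$$\emptyset\neq E(a_0)\cap O\subseteq C_j\qquad\text{for all }j\geq l.$$

Put $r=b_0\cup\bigl((M\times M)\setminus(N\times N)\bigr)$. By \eqref{cyl}, $E(r)$ meets $O_2$, so we can fix $y_0\in D\cap E(r)\cap O_2$. Almost all $j$ satisfy $j\geq l$ and $|f_j(y_0)|<\eps$. We show that $C_j$ serves $s$ for each such $j$.

Choose an open $V\subseteq Z$ with $y_0\in V\subseteq C_j$. Given a thin $R$ which $s$ fits, let
$$Q=\{(a,x,y)\in P_R(s):\ x\in O,\ y\in V\}.$$
This set is open. If $(a,x,y)\in Q$, then $x\in E(a)\cap O\subseteq E(a_0)\cap O\subseteq C_j$ and $y\in C_j$. To see that $Q\neq\emptyset$, take $a=a_0\cup(R\setminus(M\times M))$. Since $a|M=a_0$, by \eqref{cyl} there is $x\in E(a)\cap O$. Since $R\setminus a\subseteq r$, we have $y_0\in E(R\setminus a)$. Thus $(a,x,y_0)\in Q$.
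\end{proof}

\begin{thm}\label{second}
Assume $\covM=\cc$. There is a set of reals which has the clopen version of $S_1(\Gamma,\Omega)$ but is not $\Sfin(\Gamma,\Omega)$.
\end{thm}

\begin{proof}
Let $(s_i)_{i\in\omega}$ list the stems and let $(R_\alpha)_{\alpha<\cc}$ list the thin sets. Let $(G_\alpha,(f^\alpha_{n,j})_{n,j})$, for $\alpha<\cc$, list all pairs consisting of a $G_\delta$ subset of $Z$ and a double sequence of continuous real functions on it. Put
\begin{align*}
D_\alpha&=\{x\in G_\alpha:\ \lim_jf^\alpha_{n,j}(x)=0\text{ for all }n\},\\
C^\alpha_{n,j}&=(Z\setminus G_\alpha)\cup\{x\in G_\alpha:\ |f^\alpha_{n,j}(x)|<2^{-n}\}.
\end{align*}

We build $X\subseteq Z$ in $\cc$ stages, adding at most four points at each stage. Some stages $\beta$ will be declared \emph{active}. At such a stage we choose $g_\beta\in\omega^\omega$ so that, for each $n$, the set $C^\beta_n=C^\beta_{n,g_\beta(n)}$ serves $s_0,\dots,s_n$. Writing $Y$ for the set of points added so far, we maintain the following condition:
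\begin{itemize}
\item[$(\dagger)$] for each $\beta$ already declared active and each finite $K\subseteq Y$, there are infinitely many $n$ with $K\subseteq C^\beta_n$.
\end{itemize}
This condition is automatically preserved at limit stages.

We first explain how points are added. Given a thin $R$, consider the following subsets of $P_R$:
\begin{itemize}
\item[(i)] for each active $\beta$, finite $K\subseteq Y$ and $l\in\omega$, the set of all $(a,x,y)$ such that $K\cup\{x,y\}\subseteq C^\beta_n$ for some $n\geq l$;
\item[(ii)] for each $(n,m)\notin R$, the set of all $(a,x,y)$ such that $x,y\notin F_{n,m}$.
\end{itemize}
Each set in (i) has dense interior. Indeed, if $s_i$ fits $R$, then by $(\dagger)$ there is $n\geq\max\{i,l\}$ with $K\subseteq C^\beta_n$, and $C^\beta_n$ serves $s_i$. Each set in (ii) is open. It is also dense, because for arbitrarily large $i$ we may replace $x(i)$ and $y(i)$ by $R|i$.

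Call a triple \emph{generic} if it belongs to all these sets. There are fewer than $\cc=\covM$ of them, so each nonmeager Borel subset of $P_R$ contains a generic triple. Adding the two points $x,y$ of a generic triple to $Y$ preserves $(\dagger)$.

Stage $\alpha$ begins with one of three cases.

{\bf Case 1: $D_\alpha$ is not comeager in $E(r)$ for some finite $r$.} The set $\{r\}\times E(r)\times Z$ is clopen in $P_r$. Hence $\{r\}\times(E(r)\setminus D_\alpha)\times Z$ is a nonmeager Borel subset of $P_r$. Add the two points of a generic triple from this set. One of them lies outside $D_\alpha$.

{\bf Case 2: Case 1 fails and $Y\not\subseteq D_\alpha$.} Do nothing.

{\bf Case 3: Case 1 fails and $Y\subseteq D_\alpha$.} Declare $\alpha$ active. For each finite $K\subseteq Y$ choose $e_K\in\omega^\omega$ such that $K\subseteq C^\alpha_{n,j}$ whenever $j\geq e_K(n)$. Since $\dd=\cc$, some $g_\alpha$ exceeds each $e_K$ infinitely often. By Lemma \ref{serve} we may increase $g_\alpha$ so that $C^\alpha_{n,g_\alpha(n)}$ serves $s_0,\dots,s_n$ for all $n$. Then $(\dagger)$ holds for $\alpha$ as well.

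In all cases we end stage $\alpha$ by adding the points $x_\alpha,y_\alpha$ of a triple in $P_{R_\alpha}$ which is generic with respect to everything chosen so far. This completes the construction of $X$.

{\bf $X$ has the clopen version of $S_1(\Gamma,\Omega)$.} Let $(V_{n,j})_j$, for $n\in\omega$, be clopen $\gamma$-covers of $X$. Take $\alpha$ such that $X\subseteq G_\alpha$ and each $f^\alpha_{n,j}$ extends the characteristic function of $X\setminus V_{n,j}$ on $X$. Then $X\subseteq D_\alpha$, so Case 3 occurred at stage $\alpha$. We have $X\cap C^\alpha_n=V_{n,g_\alpha(n)}$, and by $(\dagger)$ these sets form an $\omega$-cover of $X$.

{\bf $X$ is not $\Sfin(\Gamma,\Omega)$.} Let $U_{n,m}=X\setminus F_{n,m}$. If $(n,m)\in R_\alpha$, then one of the points $x_\alpha,y_\alpha$ belongs to $F_{n,m}$, so $\{x_\alpha,y_\alpha\}\not\subseteq U_{n,m}$. In particular each $U_{n,m}$ is a proper subset of $X$. By (ii), the set $\{(n,m):x\in F_{n,m}\}$ is thin for each $x\in X$. Hence $(U_{n,m})_m$ is an open $\gamma$-cover for each $n$. Any choice of finitely many members from each of these covers has the form $\{U_{n,m}:(n,m)\in R_\alpha\}$ for some $\alpha$, and no member of this family contains $\{x_\alpha,y_\alpha\}$.
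\end{proof}

\begin{cor}\label{diagram}
Assume CH. For sets of reals we have the following.
\begin{itemize}
\item[(a)] The properties in the Scheepers Diagram which differ from their clopen versions are exactly $S_1(\Gamma,\Gamma)$, $S_1(\Gamma,\Omega)$, $S_1(\Gamma,\OO)$ and $\Sfin(\Gamma,\Omega)$.
\item[(b)] Let $\Pi(\Gamma,\mathcal B)$ be one of these four properties and let $\mathsf Q$ be any property in the diagram. The clopen version of $\Pi(\Gamma,\mathcal B)$ implies $\mathsf Q$ if and only if $\Ufin(\OO,\mathcal B)$ implies $\mathsf Q$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{ssp}, applied to characteristic functions, the set from Theorem \ref{main} has the clopen version of $S_1(\Gamma,\Gamma)$. Hence it has the clopen versions of all four properties.

{\bf (a):} The four properties differ from their clopen versions by Theorems \ref{main} and \ref{second}. The other seven do not, since each open cover of a set of reals is refined by a clopen cover, and each open $\omega$-cover is refined by a clopen $\omega$-cover.

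{\bf (b):} Refine an open cover without finite subcovers by a countable clopen cover. The unions of the initial segments of the refinement form a clopen $\gamma$-cover. So the clopen version of $\Pi(\Gamma,\mathcal B)$ implies $\Ufin(\OO,\mathcal B)$, which gives one direction.

Conversely, suppose that the clopen version implies $\mathsf Q$. By Theorem \ref{main}, $\mathsf Q$ is none of the six $S_1$ properties. By Theorem \ref{jmss}, it is not $\Sfin(\Omega,\Omega)$. So $\mathsf Q$ belongs to the chain \eqref{chain}, and for $\mathcal B=\Gamma$ we are done. For $\mathcal B=\Omega$, Theorem \ref{second} excludes the first two terms of the chain. For $\mathcal B=\OO$, Theorem \ref{jmss} excludes the first three.
\end{proof}

\section{The Scheepers Conjecture for large analytic P-ideals}

By Corollary \ref{allideals}, the conjecture cannot be repaired by introducing an ideal on the side of the selected sequence. We now show that it can be repaired by introducing one on the side of the given sequences.

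\begin{df}
A \emph{block} is a pair $(D,\psi)$, where $D\subseteq\omega$ is finite and $\psi$ is a rational-valued submeasure on $D$ with $\psi(D)=1$. Let $(D^i,\psi^i)_{i\in\omega}$ list all blocks. Put $M_n=\prod_{i\leq n}D^i$, and for $A\subseteq M_n$ let
$$\theta_n(A)=\min\Bigl\{\sum_{i\leq n}\psi^i(A_i):\ A_i\subseteq D^i,\ A\subseteq\bigcup_{i\leq n}\mathrm{pr}_i^{-1}[A_i]\Bigr\}.$$
We identify the disjoint union $\bigcup_nM_n$ with $\omega$ and define
$$\Zu=\{A\subseteq\omega:\ \lim_n\theta_n(A\cap M_n)=0\}.$$
\end{df}

Each $\theta_n$ is a submeasure. The sets $\mathrm{pr}_i^{-1}[A_i]$ cover $M_n$ only if $A_i=D^i$ for some $i$, so $\theta_n(M_n)=1$. Thus $\Zu$ is proper. It equals $\Exh(\phi)$ for $\phi(A)=\sup_n\theta_n(A\cap M_n)$, so it is an analytic P-ideal. The next lemma is an elementary relative of H.~Sakai's theorem that there is a $\leq_K$-largest analytic P-ideal \cite{HSakai}.

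\begin{lem}\label{universal}
For each sequence of blocks $(D_r,\psi_r)_{r\geq1}$ there is a map $\pi\colon\omega\to\bigcup_rD_r$ such that $\pi^{-1}[A]\in\Zu$ whenever $\lim_r\psi_r(A\cap D_r)=0$.
\end{lem}

\begin{proof}
Let $(D_r,\psi_r)=(D^{i(r)},\psi^{i(r)})$. For large $n$ let $r(n)$ be the greatest $r\leq n$ with $i(r)\leq n$. Then $r(n)\to\infty$. Define $\pi$ on $M_n$ as the projection onto the coordinate $i(r(n))$, and define it arbitrarily on the finitely many remaining sets $M_n$. For large $n$ we have $\theta_n(\pi^{-1}[A]\cap M_n)\leq\psi_{r(n)}(A\cap D_{r(n)})$.
\end{proof}

Call $X$ \emph{countably Hurewicz} if, whenever $(W_{n,m})_m$ is an increasing open cover of $X$ for each $n$, there is $g\in\omega^\omega$ such that each point lies in $W_{n,g(n)}$ for almost all $n$.

\begin{lem}\label{hurewicz}
Let $X$ be perfectly normal and let $\J$ be a meager ideal. If $C_p(X)$ is $S_1(\Gamma_0,\JG_0)$, then $X$ is countably Hurewicz.
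\end{lem}

\begin{proof}
Given increasing open covers $(W_{n,m})_m$, choose continuous $w_{n,m}\colon X\to[0,1]$ with $W_{n,m}=\{x:w_{n,m}(x)>0\}$. Split $\omega$ into finite intervals $L_n$ so that no member of $\J$ contains infinitely many of them. For $l\in L_n$ put
$$f_{l,m}=\max\Bigl\{0,\ 1-m\sum_{i\leq m}w_{n,i}\Bigr\}.$$
Then $(f_{l,m})_m$ converges pointwise to $0$, and $f_{l,m}=1$ outside $W_{n,m}$. Take $g$ such that $(f_{l,g(l)})_l$ is pointwise $\J$-convergent to $0$. For each $x$ and almost all $n$ there is $l\in L_n$ with $f_{l,g(l)}(x)<1$, and therefore $x\in W_{n,\max g[L_n]}$.
\end{proof}

The hierarchy of finite sets in the next proof adapts the idea of Peng's proof that Hurewicz spaces are $\Sfin(\Gamma,\Omega)$ (see \cite{Peng} and \cite{Tsaban}).

\begin{lem}\label{shrink}
Let $X$ be perfectly normal and countably Hurewicz. Let $\I$ be an analytic P-ideal and let $(U_m)$ be an open $\I$-$\gamma$-cover of $X$. Then there are $\pi\in\omega^\omega$ and continuous functions $f_j\colon X\to[0,1]$ such that $f_j=1$ outside $U_{\pi(j)}$ and $\{j:f_j(x)\neq0\}\in\Zu$ for each $x\in X$.
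\end{lem}

\begin{proof}
Write $\I=\Exh(\phi)$ with $\phi$ lower semicontinuous. Since $\omega\notin\I$, after rescaling $\phi$ we can find infinitely many pairwise disjoint finite sets $B$ with $\phi(B)\geq1$. Call them \emph{$0$-nodes}. For $A\in\I$ and $\delta>0$, almost all $0$-nodes $B$ satisfy $\phi(A\cap B)<\delta$.

Choose continuous $u_m\colon X\to[0,1]$ with $U_m=\{x:u_m(x)>0\}$, and put
$$A_t(x)=\{m:\ u_m(x)\leq2^{-t}\}.$$
As $t$ grows, these sets decrease to $\{m:x\notin U_m\}\in\I$. If $B$ is finite, then $A_t(x')\cap B\subseteq A_t(x)\cap B$ for all $x'$ in some neighborhood of $x$. Hence the sets $\{x:\phi(A_t(x)\cap B)<\delta\}$ are open.

{\bf Step 1: higher nodes.} Let $h\geq1$. Suppose that the $(h-1)$-nodes $w_0,w_1,\dots$ have been defined and are pairwise disjoint nonempty finite unions of $0$-nodes. Say that a set $A$ is \emph{$h$-small} in $w_l$ if $\phi(A\cap B)<2^{-h}$ for every $0$-node $B\subseteq w_l$. Put
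$$W_{n,t}=\{x\in X:\ A_t(x)\text{ is }h\text{-small in }w_l\text{ for some }l\in[n,t)\}.$$
By the preceding observations, $(W_{n,t})_t$ is an increasing open cover of $X$ for each $n$. Choose $g$ with $g(n)>n$ such that each point lies in almost all $W_{n,g(n)}$. Put $n_0=0$ and $n_{i+1}=g(n_i)$. The \emph{$h$-nodes} are the sets
$$v_i=\bigcup\{w_l:\ n_i\leq l<n_{i+1}\},$$
and we label them by $t_h(v_i)=n_{i+1}$. The recursion yields:
\begin{itemize}
\item[$(\ddagger)$] for each $x\in X$ and $h\geq1$, almost every $h$-node $v$ contains an $(h-1)$-node in which $A_{t_h(v)}(x)$ is $h$-small.
\end{itemize}

{\bf Step 2: blocks.} Choose pairwise disjoint sets $D_r$, for $r\geq1$, such that $D_r$ is an $r$-node. For $1\leq s\leq r$ call $A\subseteq D_r$ \emph{$s$-porous} if, whenever $1\leq h\leq s$, each $h$-node contained in $D_r$ contains an $(h-1)$-node in which $A$ is $h$-small. For $A\subseteq D_r$ let $\psi_r(A)$ be the minimum of $1$ and of all sums $1/s_1+\dots+1/s_d$ such that $A$ is covered by sets $H_1,\dots,H_d$, where $H_i$ is $s_i$-porous. We allow $d=0$. This defines a rational-valued submeasure on $D_r$.

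We check that $\psi_r(D_r)=1$. Otherwise $D_r=H_1\cup\dots\cup H_d$, where $H_i$ is $s_i$-porous, $s_1\leq\dots\leq s_d\leq r$ and $\sum_i1/s_i<1$. For each $h\leq d$ we have $h/s_h\leq\sum_{i\leq h}1/s_i<1$, so $s_h>h$. In particular $d<r$. Start from any $d$-node $z_d\subseteq D_r$. For $h=d,\dots,1$ use the porosity of $H_h$ to choose an $(h-1)$-node $z_{h-1}\subseteq z_h$ in which $H_h$ is $h$-small. The $0$-node $z_0$ then satisfies
$$1\leq\phi(z_0)\leq\sum_{h=1}^d\phi(H_h\cap z_0)<\sum_{h=1}^d2^{-h}<1,$$
a contradiction. So $(D_r,\psi_r)$ is a block.

{\bf Step 3: functions.} Let $t(r)$ be the largest of the labels $t_h(v)$, where $1\leq h\leq r$ and $v\subseteq D_r$ is an $h$-node. For $m\in D_r$ put $e_m=\max\{0,1-2^{t(r)}u_m\}$. Then $e_m=1$ outside $U_m$, and $e_m(x)\neq0$ implies $m\in A_{t(r)}(x)$.

Fix $x\in X$ and $s\geq1$. For $h\leq s$ there are only finitely many exceptional nodes in $(\ddagger)$, and the sets $D_r$ are disjoint. So $A_{t(r)}(x)\cap D_r$ is $s$-porous for almost all $r$, and then its submeasure $\psi_r$ is at most $1/s$. Consequently,
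$$\lim_r\psi_r(\{m\in D_r:\ e_m(x)\neq0\})=0.$$
It remains to take $\pi$ from Lemma \ref{universal} and put $f_j=e_{\pi(j)}$.
\end{proof}

\begin{thm}\label{positive}
Let $\I$ be an analytic P-ideal with $\Zu\leq_K\I$ and let $\J$ be a meager ideal (for instance, $\I=\Zu$ and $\J=\Fin$). The following are equivalent for every perfectly normal space $X$:
\begin{itemize}
\item[(a)] $C_p(X)$ is $S_1(\IG_0,\JG_0)$;
\item[(b)] $X$ is $S_1(\IG,\JG)$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf (a)$\Rightarrow$(b):} Since $\Fin\subseteq\I$, Lemma \ref{hurewicz} shows that $X$ is countably Hurewicz. Let $(U_{n,m})_m$, for $n\in\omega$, be open $\I$-$\gamma$-covers. Apply Lemma \ref{shrink} to each of them, and reindex the resulting functions by a map witnessing $\Zu\leq_K\I$. We obtain $\pi_n\in\omega^\omega$ and continuous functions $f_{n,j}$ such that $(f_{n,j})_j$ is pointwise $\I$-convergent to $0$ and $f_{n,j}=1$ outside $U_{n,\pi_n(j)}$. Let $g$ be given by (a). For each $x\in X$,
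$$\{n:\ x\notin U_{n,\pi_n(g(n))}\}\subseteq\{n:\ f_{n,g(n)}(x)\geq1\}\in\J.$$

{\bf (b)$\Rightarrow$(a):} This direction is standard. Given sequences $(f_{n,m})_m$ which are pointwise $\I$-convergent to $0$, let $U_{n,m}=\{x:|f_{n,m}(x)|<2^{-n}\}$. Let $L$ be the set of those $n$ for which $U_{n,m}\neq X$ for all $m$. For $n\notin L$ choose $g(n)$ with $U_{n,g(n)}=X$. For $n\in L$ the sequence $(U_{n,m})_m$ is an $\I$-$\gamma$-cover. If $L\neq\emptyset$, place one of these covers also at each position outside $L$, apply (b), and use the resulting selection to define $g$ on $L$. Then $\{n:|f_{n,g(n)}(x)|\geq2^{-n}\}\in\J$ for each $x$.
\end{proof}

\section{Distinguishing $\I$wQN-spaces from wQN-spaces}

We end with the question from \cite[Problem 3.7]{BDS} studied in \cite{Kwela}. The proof uses the method of omitting intervals of Galvin and Miller \cite{GM}. Related constructions for ideal versions of $\gamma$-sets can be found in \cite{BSZ}.

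\begin{thm}\label{tall}
Assume $\hh=\cc$. The following are equivalent for every ideal $\I$ on $\omega$:
\begin{itemize}
\item[(a)] $\I$ is tall;
\item[(b)] some set of reals is an $\I$wQN-space but not a wQN-space;
\item[(c)] some topological space is an $\I$wQN-space but not a wQN-space.
\end{itemize}
\end{thm}

\begin{proof}
The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is \cite[Corollary 3.4]{BDS}. Indeed, along an infinite set with no infinite subset in $\I$, an $\I$-quasi-normally convergent sequence converges quasi-normally.

{\bf (a)$\Rightarrow$(b):} We work in $\mathcal P(\omega)$. Let $(G_\alpha,(f^\alpha_j)_j)$, for $\alpha<\cc$, list all pairs consisting of a $G_\delta$ set and a sequence of continuous real functions on it. Let $(B_\alpha,(\delta^\alpha_m)_{m\in B_\alpha})$, for $\alpha<\cc$, list all pairs consisting of an infinite subset of $\omega$ and a sequence of positive reals which is indexed by it and tends to $0$. We choose infinite sets $x_\alpha\subseteq\omega$ recursively, writing $X_\alpha=\Fin\cup\{x_\beta:\beta<\alpha\}$.

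Suppose that $X_\alpha\subseteq G_\alpha$ and that $(f^\alpha_j)$ converges pointwise to $0$ on $X_\alpha$. Since $|X_\alpha|<\cc=\bb$, this convergence is quasi-normal, witnessed by some $(\eps_j)$. Choose $0=m_0<m_1<\dots$ and $j_0<j_1<\dots$ such that $\eps_{j_l}<2^{-l}$ and
\begin{equation}\label{omit}
|f^\alpha_{j_l}(x)|<2^{-l}\quad\text{whenever }x\in G_\alpha\text{ and }x\cap[m_l,m_{l+1})=\emptyset.
\end{equation}
To do this, given $m_l$, take $j_l$ so large that $\eps_{j_l}<2^{-l}$ and the inequality in \eqref{omit} holds at every subset of $m_l$. Then obtain $m_{l+1}$ from the continuity of $f^\alpha_{j_l}$ at these finitely many points. Since $\I$ is tall, the family
$$\mathcal D_\alpha=\bigl\{x\in[\omega]^\omega:\ \{l:x\cap[m_l,m_{l+1})\neq\emptyset\}\in\I\bigr\}$$
is open dense. If the supposition above fails, put $\mathcal D_\alpha=[\omega]^\omega$.

As $\hh=\cc$, there is an infinite $x_\alpha\subseteq B_\alpha$ in $\bigcap_{\beta\leq\alpha}\mathcal D_\beta$. Passing to a subset, we may assume that $\delta^\alpha_m<1/|x_\alpha\cap(m+1)|$ for all $m\in x_\alpha$. Let $X=\Fin\cup\{x_\alpha:\alpha<\cc\}$.

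Every sequence of continuous functions on $X$ converging pointwise to $0$ is the restriction of some $(f^\alpha_j)$ with $X\subseteq G_\alpha$. Consider the indices $j_l$ chosen at stage $\alpha$. The set $\{l:|f^\alpha_{j_l}(x)|\geq2^{-l}\}$ is finite for $x\in X_\alpha$. For $x\in X\setminus X_\alpha$ it belongs to $\I$ by \eqref{omit}, since $x\in\mathcal D_\alpha$. Hence $X$ is an $\I$wQN-space.

Finally, put $e_m(x)=1/|x\cap(m+1)|$ if $m\in x$, and $e_m(x)=0$ otherwise. These functions are continuous and converge pointwise to $0$. If some subsequence converged quasi-normally on $X$, then its set of indices and its witnessing sequence would form one of the pairs $(B_\alpha,(\delta^\alpha_m))$. But $e_m(x_\alpha)>\delta^\alpha_m$ for each of the infinitely many $m\in x_\alpha$. So $X$ is not a wQN-space.
\end{proof}

In particular, under Martin's Axiom the two classes of spaces differ for the ideal of sets of asymptotic density zero and for every tall summable ideal.

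\end{document}
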